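\documentclass[12pt,reqno]{amsart}
\usepackage[headings]{fullpage}
\usepackage{amssymb,amsmath,tikz,color}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\theoremstyle{definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}

\def\be{\begin{equation}}
\def\ee{\end{equation}}
\def\BZ{\mathbb Z}
\def\BQ{\mathbb Q}
\def\LG{\mathrm{LG}}
\def\id{\mathrm{id}}
\def\tr{\operatorname{tr}}
\def\s{\sigma}
\def\se{\mathsf e}
\def\sff{\mathsf f}
\newcommand{\term}[1]{\emph{\color{blue}#1}}
\newcommand{\xpos}[2]{%
\draw[thick] (#1+1,#2) to[out=90,in=-90] (#1,#2+1);
\draw[line width=4pt,white] (#1,#2) to[out=90,in=-90] (#1+1,#2+1);
\draw[thick] (#1,#2) to[out=90,in=-90] (#1+1,#2+1);}
\newcommand{\xneg}[2]{%
\draw[thick] (#1,#2) to[out=90,in=-90] (#1+1,#2+1);
\draw[line width=4pt,white] (#1+1,#2) to[out=90,in=-90] (#1,#2+1);
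\draw[thick] (#1+1,#2) to[out=90,in=-90] (#1,#2+1);}

\begin{document}

\title[The $V_2$-polynomial does not detect the genus]{The $V_2$-polynomial does not
detect the genus of a knot}
\author{Claude}
\date{Autonomous unpublished manuscript}
\thanks{{\em Key words and phrases:} Knots, knot genus, $V_n$-polynomials,
Links--Gould polynomial, $R$-matrices, Kac modules, Burau representation.}

\begin{abstract}
The degree of the 2-variable knot polynomial $V_2$ of Garoufalidis and Kashaev is at
most four times the Seifert genus, and equality is known for all 352 million prime
knots with at most 19 crossings. We prove that equality fails in general. For every
$n\geq3$ we construct infinitely many knots for which the degrees of $V_1$ and $V_2$ are
smaller than the degree of the $n$-th colored Links--Gould polynomial, which is itself
at most four times the genus. The proof combines a cancellation in the Burau
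representation with the vanishing of a Shapovalov form on atypical
$\mathfrak{sl}(2|1)$-modules, and uses no computer calculation.
\end{abstract}

\maketitle

{\footnotesize
\tableofcontents
}

\section{Introduction}
\label{sec.intro}

It has been known since Seifert that the degree of the Alexander polynomial of a knot
$K$ is at most twice its genus $g(K)$~\cite{Seifert}. The bound is exact for alternating
and for fibered knots, and it first fails at 11 crossings. Knot Floer homology always
gives the exact value~\cite{OS}, and one would like to know whether a polynomial defined
by an $R$-matrix can do the same.

A candidate came from the work of Garoufalidis and Kashaev on braided Hopf algebras
with automorphisms~\cite{GK}. They associated a sequence of knot polynomials $V_n(t,q)$
to $4n$-dimensional Yetter--Drinfel'd modules over a Nichols algebra of rank 2. In every
example that they computed, they found that
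\be
\label{equality}
\deg_t V_{2,K}=4g(K) \,,
\ee
where $\deg_t$ is the span of the exponents of $t$, and they asked how far this
persists~\cite[Sec.~7.4]{GK}.

One half of~\eqref{equality} is now a theorem. The polynomial $V_n$ equals the colored
Links--Gould polynomial $\LG^{(n)}$ of $\mathfrak{sl}(2|1)$. This was shown for $n=1$
in~\cite{skein}, for $n=2$ in~\cite{colored}, and for all $n$, up to mirror image, in a
preprint of Liu~\cite{Liu}. The inequality $\deg_t\LG^{(n)}_K\leq4g(K)$ is due to
Kohli--Tahar for $n=1$~\cite{KT} and to Garoufalidis, Harper, Kashaev, Kohli and Wagner
for all $n$~\cite{colored}. Garoufalidis and L\'opez Neumann extended it to Lie
superalgebras of type I~\cite{GLN}.

The other half has strong experimental support. Whereas $V_1$ misses the genus of
seven knots with 11 crossings, Garoufalidis and Li verified~\eqref{equality} for all
$352{,}152{,}252$ prime knots with at most 19 crossings and for infinitely many
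Kinoshita--Terasaka and Conway knots. They asked whether it holds for every
knot~\cite[Sec.~1.2]{GL}. In this paper we show that it does not.

\begin{theorem}
\label{thm.main}
For every $n\geq3$ there are infinitely many knots $K$ such that
\be
\label{main}
\max\{\deg_t V_{1,K},\ \deg_t V_{2,K}\} < \deg_t \LG^{(n)}_K \leq 4g(K) \,.
\ee
Consequently, \eqref{equality} fails for some prime knot, and $4g(K)-\deg_tV_{2,K}$ is
unbounded on the set of all knots.
\end{theorem}

We obtain the knots, and the top coefficients of their polynomials, in the following
steps:
\be
\label{steps}
\{\text{Tangles}\}\rightarrow
\Bigg\{\begin{matrix}\text{Leading terms:}\\ U_q(\mathfrak{sl}_2)\text{-intertwiners}
\end{matrix}\Bigg\}\rightarrow
\Bigg\{\begin{matrix}\text{Top coefficients of}\\ \text{highly twisted closures}
\end{matrix}\Bigg\} \,.
\ee
The first arrow respects composition. When $n=2$, the leading term of a tangle with four
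strands acts on a space with three isotypic components, of dimensions $5$, $3$ and $1$.
We build three tangles, each of which annihilates one component. The leading term of
their composition is zero for $n=2$ and nonzero for every $n\geq3$. The polynomials are
reviewed in Section~\ref{sec.LG}, the construction is given in Section~\ref{sec.knots},
and the proofs occupy Section~\ref{sec.proofs}.

A few comments place the result among earlier ones.

\noindent 1.
The first of our tangles rests on the mechanism by which Moody, Long--Paton and Bigelow
proved that the Burau representation is unfaithful~\cite{Moody,LP,Bigelow}. It is an
asymmetric variation on Bigelow's example with six strands, and the asymmetry is what
allows us to find its leading term. The vanishing of a top component of the Kauffman
bracket is also the subject of the wrapping number conjecture, recently disproved by
Ren~\cite{Ren}.

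\noindent 2.
Top coefficients of the uncolored Links--Gould polynomial were studied by L\'opez
Neumann--van der Veen~\cite{LV} and by Anghel--L\'opez Neumann--van der Veen~\cite{ALV}.
The products of all odd root vectors, which govern our leading terms, appear in the
latter work too. Our sums over paths follow the random walk model of the Burau
representation; see~\cite{LTW}.

\noindent 3.
No Seifert surface enters the proof: the genus is bounded from below by $\LG^{(n)}$ with
$n\geq3$. We do not use~\cite{Liu}, which allows one to write $V_n$ for $\LG^{(n)}$
in~\eqref{main}.

\noindent 4.
We have not been able to decide whether $V_n$ detects the genus for some fixed $n\geq3$.
This question, and the weaker one for the maximum over all $n$~\cite[Que.~1.4]{GLN},
remain open; see Section~\ref{sec.summary}.


\section{From $R$-matrices to the colored Links--Gould polynomials}
\label{sec.LG}

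This section fixes notation and states the known results that we use. Our conventions
are those of~\cite[Sec.~3]{colored}.

\subsection{The quantum group}
\label{sub.U}

Put $[x]=(q^x-q^{-x})/(q-q^{-1})$. A \term{constant} is an element of $\BQ(q^{1/2})$,
and $\doteq$ denotes equality up to a nonzero constant factor.

The unrolled quantum group of $\mathfrak{sl}(2|1)$ has generators $H_i$, $K_i=q^{H_i}$,
$E_i$, $F_i$ for $i=1,2$, of which only $E_2$ and $F_2$ are odd. With
$(a_{ij})=\left(\begin{smallmatrix}2&-1\\-1&0\end{smallmatrix}\right)$, the $H_i$ commute
and
\begin{gather*}
[H_i,E_j]=a_{ij}E_j,\qquad [H_i,F_j]=-a_{ij}F_j,\qquad [E_i,F_j]=\delta_{ij}[H_i],\\
E_2^2=0,\qquad E_1^2E_2-[2]E_1E_2E_1+E_2E_1^2=0 \,,
\end{gather*}
where commutators are graded, and the last two relations also hold for the $F_i$.
The coproduct and the antipode satisfy
\begin{align*}
\Delta E_i&=E_i\otimes K_i+1\otimes E_i, & SE_i&=-E_iK_i^{-1},\\
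\Delta F_i&=F_i\otimes1+K_i^{-1}\otimes F_i, & SF_i&=-K_iF_i \,.
\end{align*}
The generators with $i=1$ give a copy $U_0$ of $U_q(\mathfrak{sl}_2)$. Let $L_k$ be its
simple module of dimension $k$. Define
\be
\label{zef}
\begin{gathered}
z=H_1+2H_2,\qquad \se=E_2E_1E_2,\qquad \sff=F_2F_1F_2,\\
Q_c=[c/2]^2-F_1E_1-[(H_1+1)/2]^2 \,.
\end{gathered}
\ee
The element $z$ commutes with $U_0$, while $E_2$ lowers its eigenvalues by $1$ and $F_2$
raises them by $1$. The element $Q_c=Q_{-c}$ is central in $U_0$, and acts on $L_k$ by
\be
\label{Qck}
[c/2]^2-[k/2]^2=[(c-k)/2]\,[(c+k)/2] \,.
\ee
In particular, \emph{$Q_k$ annihilates $L_k$}.

\begin{lemma}
\label{lem.ef}
(a) The elements $\se$ and $\sff$ commute with $U_0$.
\newline
(b) We have $S\se\doteq\se q^{-z}$ and $S\sff\doteq q^z\sff$. The difference
$\Delta\se-\se\otimes q^z$ is a sum of terms whose second factor lowers $z$, and
$\Delta\sff-\sff\otimes1$ is a sum of terms whose second factor raises $z$.
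\newline
(c) If $M$ is a $U_0$-submodule of a finite-dimensional weight module, with $E_2M=0$ and
$z=c-1$ on $M$, then $\se\sff=Q_c$ on $M$.
\end{lemma}

\begin{proof}
Multiplying the Serre relation by $E_2$ on either side gives
$[2]E_1\se=E_2E_1^2E_2=[2]\se E_1$. Moreover $[\se,F_1]=E_2[H_1]E_2=0$ and
$[H_1,\se]=0$. The same argument applies to $\sff$, and this proves (a). Part (b) follows
by expanding and using $E_2^2=F_2^2=0$. For (c), by (a) it suffices to consider a highest
weight vector $v$ of a copy of $L_k$. Then $H_2v=\beta v$ with $\beta=(c-k)/2$, and
\begin{align*}
E_2\sff v&=[\beta+1]F_1F_2v-[\beta]F_2F_1v,\\
E_1E_2\sff v&=([\beta+1][k]-[\beta][k-1])F_2v=[\beta+k]F_2v \,.
\end{align*}
Hence $\se\sff v=[\beta][\beta+k]v$, in agreement with~\eqref{Qck}.
\end{proof}

\subsection{Modules and braiding}
\label{sub.modules}

Given a finite-dimensional $U_0$-module $M$ and a number $c$, let $E_2$ act on $M$ by $0$
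and $z$ by $c-1$. The induced module is the \term{Kac module} with top $M$ and parameter
$c$. It has three layers, on which $z$ equals $c-1$, $c$ and $c+1$, and $\sff$ maps the
first layer isomorphically onto the third. For $M=L_k$ and $c\neq\pm k$ it is simple and
projective, and is called \term{typical}~\cite[Sec.~3]{colored}.

Choose $q$ and $a$ so that $q^{1/2}$ and $s=q^{a/2}$ are algebraically independent. Fix
$n\geq1$, put $L=L_n$, and let $V=V^+$ be the Kac module with top $L$ and parameter $a$.
This is the module $V(n-1,\alpha)$ of~\cite{colored}, with $a=2\alpha+n$. We equip $V$
with a PBW basis and $V^-=V^*$ with the dual basis. A word $A$ in the letters $\pm$
determines a tensor product $V^A$ of the modules $V^\pm$.

On every module that we use, the eigenvalues of $z$ have the form $wa+d$ with
$w,d\in\BZ$, where $w$ depends only on the module. We call $w$ the \term{charge} and $d$
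the \term{depth}. The layers of least and greatest depth are the \term{top} and the
\term{bottom}. Thus $V^\pm$ has charge $\pm1$ and depths $-1,0,1$. We identify its top and
its bottom with $L$ by constant matrices.

The braiding of two weight modules is~\cite{KhT,Yamane} (see also~\cite[Sec.~2]{GLN})
\be
\label{R}
R=\mathrm{flip}\circ q^{(H_1\otimes H_1-z\otimes z)/2}\,\Theta \,.
\ee
Here the flip is graded, and $\Theta$ is an ordered product of the quasi-$R$-matrix
$\Theta_0$ of $U_0$ and two factors $1+\kappa_\rho E_\rho\otimes F_\rho$, one for each odd
positive root $\rho$. The $\kappa_\rho$ are nonzero constants, $E_\rho^2=F_\rho^2=0$, and
the two products of odd root vectors are nonzero constant multiples of $\se$ and $\sff$.
Therefore
\be
\label{Theta}
\Theta=\Theta_0+\Theta_1+\Theta_2,\qquad \Theta_2\doteq(\se\otimes\sff)\Theta_0 \,,
\ee
where $\Theta_j$ is a combination, with constant coefficients, of terms $x\otimes y$ in
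which $x$ is a word in the $E_i$ with $j$ letters $E_2$, and $y$ is a word in the $F_i$
with $j$ letters $F_2$. The inverse $\Theta^{-1}$ has the same form, with $\Theta_0^{-1}$
in place of $\Theta_0$. The twist of the Kac module with top $L_k$ and parameter $c$ is
$q^{(k^2-c^2)/2}$.

We delete the factor $q^{-ww'a^2/2}$ from the braiding of modules of charges $w$ and $w'$,
and the factor $q^{-w^2a^2/2}$ from the twist. This changes only the framing correction of
a knot, which becomes a constant. On layers of depths $d$ and $d'$, the Cartan factor
in~\eqref{R} is then a constant multiple of
\be
\label{cartan}
s^{-(wd'+w'd)}\,q^{H_1\otimes H_1/2} \,.
\ee
The standard maps $V^*\otimes V\to1$ and $1\to V\otimes V^*$ are constant. The maps
$V\otimes V^*\to1$ and $1\to V^*\otimes V$ involve $K_2^{-2}$ and $K_2^2$, so they are
$s^{-2}$ and $s^2$ times constant matrices. Hence all tangles act by matrices of Laurent
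polynomials in $s$. The \term{degree} of such a matrix is the largest exponent of $s$ in it.
We extend the degree to rational functions in the usual way.

\subsection{The knot polynomials}
\label{sub.poly}

The polynomial $\LG^{(n)}_K$ is the scalar by which a 0-framed long knot acts on
$V$~\cite{RT,colored}. It is invariant under $s\mapsto s^{-1}$. With $t=s^2$, its span
$\deg_t\LG^{(n)}_K$ therefore equals its degree in $s$. We have
\be
\label{known}
\deg_t\LG^{(n)}_K\leq4g(K)\quad(n\geq1),\qquad
\LG^{(n)}_K=V_{n,K}(t,q^2)\quad(n=1,2) \,.
\ee
See~\cite[Thm.~1.3]{colored} for the symmetry and the bound, and~\cite{skein}
and~\cite[Thm.~1.5]{colored} for the equalities.

Suppose that $K$ is the closure of a tangle $T\colon A\to A$, that $A$ begins with $+$, and
that $V^A$ is a sum of typical modules. The modified trace
(\cite{GPT}, \cite[Secs.~1--2]{colored}) gives
\be
\label{trace}
\LG^{(n)}_K\doteq\sum_W\frac{\mathsf d(W)}{\mathsf d(V)}\,
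\tr\big(T\mid\operatorname{Hom}(W,V^A)\big),\qquad
\mathsf d(W)=\frac{\pm[k]}{[c/2]^2-[k/2]^2} \,,
\ee
where $W$ runs over the typical modules, with top $L_k$ and parameter $c$.

Finally, $J(T)$ denotes the operator that $U_0$ assigns to a tangle $T$ whose strands are
all colored by $L\cong L^*$. We need it only up to a nonzero constant. We normalize it to
be regular at $q^{1/2}=1$, where crossings become transpositions, and cups and caps become
nonzero invariant tensors.


\section{From tangles to knots with a genus defect}
\label{sec.knots}

In a product of tangles the rightmost factor is the lowest. The letter $+$ denotes a strand
oriented upwards. In the generator $\s_i$, the strand at position $i$ passes over the
strand at position $i+1$, whatever their orientations, so that $\s_i$ acts by $R$.

\subsection{From tangles to leading terms}
\label{sub.leading}

If $A$ has length $\ell$, then the top of $V^A$ is $L^{\otimes\ell}$, at depth $-\ell$.
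A tangle $T$ between two words of length $\ell$ preserves depth. It therefore restricts to a
$U_0$-endomorphism $T^{\mathrm{top}}$ of $L^{\otimes\ell}$.

\begin{definition}
\label{def.leading}
Let $\Lambda$ be a constant matrix, possibly zero. We say that $T$ has the
\term{leading term} $s^r\Lambda$ if $T^{\mathrm{top}}-\kappa s^r\Lambda$ has degree less
than $r$ for some nonzero constant $\kappa$.
\end{definition}

Leading terms multiply under composition and juxtaposition of tangles. Write
$\tr_k\Lambda$ for the trace of $\Lambda$ on $\operatorname{Hom}_{U_0}(L_k,L^{\otimes\ell})$,
and $\Gamma=(\s_1\cdots\s_{\ell-1})^\ell$ for the full twist. The second arrow
of~\eqref{steps} is the following statement.

\begin{theorem}
\label{thm.closure}
Let $A$ be a word of length $\ell$ and charge $w>0$ that begins with $+$. Let
$T\colon A\to A$ have the leading term $s^r\Lambda$, and assume that its closure is a knot.
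Let $K_N$ be the closure of $\Gamma^NT$. For all large $N$,
\be
\label{closure}
\deg_t\LG^{(n)}_{K_N}\leq 2w(\ell-1)N-2(w-1)+r \,,
\ee
with equality if and only if $\tr_k\Lambda\neq0$ for some $k$.
\end{theorem}

\subsection{Two kinds of tangles}
\label{sub.tangles}

Our first tangle, shown on the left of Figure~\ref{fig.BG}, is
\be
\label{B}
B=\cap_3\;(\s_2^{-1}\s_1^4\s_2^{-2})\,(\s_4^2\s_5^{-4}\s_4)\;\cup_3
\colon\quad({-}{+}{-}{+})\longrightarrow({-}{-}{+}{+}) \,.
\ee
Here $\cup_3$ creates strands $3$ and $4$ of a 6-strand braid, with signs $({-}{+})$, and
$\cap_3$ joins strands $3$ and $4$. The two outer strands of $B$ run from bottom to top.
A third arc joins the two middle points at the bottom, and a fourth joins the two middle
points at the top.

\begin{figure}[htpb!]
\centering
\begin{tikzpicture}[xscale=.7,yscale=.6,baseline=(current bounding box.center)]
\foreach \y in {0,1,6} {\xneg{2}{\y}}
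\foreach \y in {2,3,4,5} {\xpos{1}{\y}}
\foreach \y in {0,5,6} {\xpos{4}{\y}}
\foreach \y in {1,2,3,4} {\xneg{5}{\y}}
\foreach \x/\p/\r in {1/-1/2,1/6/8,2/-1/0,2/7/8,3/2/6,4/1/5,5/-1/0,5/7/8,6/-1/1,6/5/8}
{\draw[thick] (\x,\p)--(\x,\r);}
\draw[thick] (3,0) arc (180:360:.5);
\draw[thick] (3,7) arc (180:0:.5);
\foreach \x/\lab in {1/-,2/+,5/-,6/+} {\node at (\x,-1.5) {$\lab$};}
\foreach \x/\lab in {1/-,2/-,5/+,6/+} {\node at (\x,8.5) {$\lab$};}
\end{tikzpicture}
\hspace{2.5cm}
\begin{tikzpicture}[xscale=.7,yscale=.39,baseline=(current bounding box.center)]
\foreach \y in {0,3,5,8,10} {\xpos{2}{\y}}
\foreach \y in {1,2,6,7,9} {\xpos{1}{\y}}
\xneg{3}{4}
\xpos{3}{11}
\foreach \x/\p/\r in {0/0/13,1/0/1,1/3/6,1/8/9,1/10/13,2/-1/0,2/4/5,2/11/13,3/-1/0,%
3/1/3,3/6/8,3/9/10,3/12/13,4/-1/4,4/5/11,5/-1/12}
{\draw[thick] (\x,\p)--(\x,\r);}
\draw[thick] (0,0) arc (180:360:.5);
\draw[thick] (4,12) arc (180:0:.5);
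\foreach \x/\lab in {2/C,3/+,4/+,5/D} {\node at (\x,-1.8) {$\lab$};}
\foreach \x/\lab in {0/D,1/C,2/+,3/+} {\node at (\x,13.8) {$\lab$};}
\end{tikzpicture}
\caption{The tangles $B$ and $G(C,D)$.}
\label{fig.BG}
\end{figure}

\begin{theorem}
\label{thm.B}
(a) For every $n$, the tangle $B$ has the leading term $s^{10}J(B)$.
\newline
(b) For $n=2$, the image of $J(B)$ contains no copy of $L_5$.
\end{theorem}

The second kind of tangle depends on two words $C$ and $D$ of charge zero, with lengths
$\gamma\geq0$ and $\delta>0$. We treat each word as a cable of parallel strands, and write
$D^*$ for the dual cable. On the four cables $(D^*,C,+,+)$ consider the braid
\be
\label{Phi}
\Phi=\s_3\s_2\s_1\;h\;\s_3^{-1}\;h,\qquad h=\s_2\s_1^2\s_2 \,.
\ee
In each \term{hook} $h$, a single strand goes once around the pair $(D^*,C)$. Bending the
two ends of $D^*$ gives the tangle on the right of Figure~\ref{fig.BG}:
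\be
\label{G}
G(C,D)=(\id\otimes\mathrm{ev}_D)(\id_D\otimes\Phi\otimes\id_D)(\mathrm{coev}_D\otimes\id)
\colon\quad(C,+,+,D)\longrightarrow(D,C,+,+) \,.
\ee
Put $M=L^{\otimes\gamma}$ and $M'=L^{\otimes\delta}$. Let $\Lambda(C,D)$ be the operator
$J(G(C,D))$ with two central elements of $U_0$ inserted:
\begin{itemize}
\item
$Q_{\delta-1}$, acting on the color $M'$ of the cable $D$;
\item
$Q_{\delta-\gamma-1}$, acting on the color $M'^*\otimes M$ of the pair $(D^*,C)$ just
below $\Phi$.
\end{itemize}
This operator is natural in the $U_0$-modules $M$ and $M'$.

\begin{theorem}
\label{thm.G}
For every $n$, the tangle $G(C,D)$ has the leading term
$s^{6+4\gamma-6\delta}\Lambda(C,D)$.
\end{theorem}

\subsection{The knots}
\label{sub.knots}

From now on $C=({-}{-}{+}{+})$ and $D=({+}{-})$. Define a tangle with eight strands by
\be
\label{X}
X=G(C,D)\,\big(G(\emptyset,C)\otimes\id_D\big)\,\big(\id_{++}\otimes B\otimes\id_D\big) \,.
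\ee
It goes from $A=({+}{+}{-}{+}{-}{+}{+}{-})$ to $A'=({+}{-}{-}{-}{+}{+}{+}{+})$. For a tuple
$m=(m_1,\dots,m_7)$ of odd integers, the braid
\be
\label{Y}
Y_m=\s_2^{m_7}\s_4^{m_6}\s_3^{m_5}\s_7^{m_4}\s_6^{m_3}\s_5^{m_2}\s_4^{m_1}
\ee
goes from $A'$ back to $A$. Let $K_{m,N}$ be the closure of $\Gamma^NY_mX$.

To see that it is a knot, label the lower and upper endpoints of $X$ by $b_i$ and $u_i$.
The braid $Y_m$ joins $u_1,\dots,u_8$ to $b_1,b_3,b_5,b_8,b_2,b_4,b_6,b_7$, respectively,
and $\Gamma$ is pure. Following the closure, we traverse all eight arcs of $X$ in the order
\[
u_4u_5,\quad b_2u_8,\quad b_7u_1,\quad b_1u_7,\quad b_6u_6,\quad b_4b_5,\quad
u_3b_3,\quad u_2b_8 \,.
\]

\begin{theorem}
\label{thm.K}
(a) For $n=1,2$ and every $m$, we have $\deg_t\LG^{(n)}_{K_{m,N}}<28N$ for all large $N$.
\newline
(b) For every $n\geq3$ there is $m\in\{1,3,\dots,2n-1\}^7$ such that
$\deg_t\LG^{(n)}_{K_{m,N}}=28N$ for all large $N$.
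\end{theorem}

Together with~\eqref{known}, this gives~\eqref{main} for infinitely many knots. Under
connected sum $V_2$ is multiplicative and the genus is additive. Hence $4g-\deg_tV_2$ is
additive, so it is positive on some prime summand of our knots, and unbounded on their
iterated connected sums. Theorem~\ref{thm.main} thus follows from Theorem~\ref{thm.K}.


\section{Proofs}
\label{sec.proofs}

\subsection{Degrees of the state sum}
\label{sub.states}

On $V^+$ the matrices of $E_1$, $F_1$ and $F_2$ are constant. The entries of $E_2$ are
combinations of quantum numbers $[\alpha+i]$ with constant coefficients, and $K_2$ is $s$
times a constant matrix. Applying the antipode, we find that $E_1$ and $F_1$ are constant
on $V^w$ for both signs $w=\pm1$, and that
\be
\label{degEF}
\deg E_2\leq(1+w)/2,\qquad \deg F_2\leq(1-w)/2 \,.
\ee
The maps $\se$ and $\sff$ between the top and the bottom of $V^w$ are scalars, by
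Lemma~\ref{lem.ef}(a). Their degrees are exactly
\be
\label{degef}
\deg\se=1+w,\qquad \deg\sff=1-w \,.
\ee
Indeed, on $V^+$ the scalar $\sff$ is a nonzero constant and $\se\sff=Q_a$ has degree $2$.
The case of $V^-$ follows from Lemma~\ref{lem.ef}(b).

We regard the layer of depth $d$ in $V^\pm$ as occupied by $\nu=d+1\in\{0,1,2\}$
\term{particles}. Consider a crossing $\s^\varepsilon$, where $\varepsilon=\pm1$. Let its
over-strand have sign $w$ and carry $\nu$ particles below the crossing, and let $w'$ and
$\nu'$ be the same data for the under-strand. The $j$-th term of $\Theta^{\varepsilon}$
moves $j$ particles from the over-strand to the under-strand. The factor~\eqref{cartan}
acts after this move if $\varepsilon=1$, and its inverse acts before the move if
$\varepsilon=-1$. By~\eqref{degEF}, in both cases the resulting block has degree at most
\be
\label{crossing}
\varepsilon(w+w')-\varepsilon w'(\nu-j)-\varepsilon w\nu'
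+j\Big(1-\varepsilon\,\frac{w+w'}2\Big) \,.
\ee
If all four edges carry $0$ or $2$ particles, then by~\eqref{Theta} and~\eqref{degef} the
block is $J(\s^\varepsilon)$ times a scalar whose degree is exactly~\eqref{crossing}.

Formula~\eqref{crossing} assigns $\varepsilon(w+w')$ to the crossing, and a \term{weight}
to each particle:
\begin{itemize}
\item
a particle that stays on its strand has weight $-\varepsilon$ times the sign of the other
strand;
\item
a particle that jumps has weight $1-\varepsilon(w+w')/2$.
\end{itemize}
A jump keeps a particle at the left position of $\s$, or at the right position of
$\s^{-1}$. No other jumps occur.

\subsection{Proof of Theorem~\ref{thm.closure}}
\label{sub.closure}

Each composition factor $W$ of $V^A$ has a top $L_k$ at some depth $d\geq-\ell$, and the
parameter $c=wa+d+1$. Since $w\neq0$ and $a$ is irrational, $W$ is typical. Hence $V^A$ is
semisimple and~\eqref{trace} applies. The ratio $\mathsf d(W)/\mathsf d(V)$ has degree
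$2-2w$. The braid $\Gamma$ acts on $W$ by the twist of $W$ divided by the twists of the
$\ell$ strands, that is, by
\[
s^{-2w(d+1)}\,q^{(k^2-(d+1)^2-\ell n^2)/2} \,.
\]
The modules with $d>-\ell$ therefore contribute terms of degree at most
$2w(\ell-2)N+O(1)$, which we may ignore for large $N$.

The highest weight vectors of depth $-\ell$ are exactly the $U_0$-highest weight vectors
of the top $L^{\otimes\ell}$. So for $d=-\ell$ the trace of $T$ in~\eqref{trace} is
$\tr_kT^{\mathrm{top}}$. This proves~\eqref{closure}. It also shows that the coefficient of
the power of $s$ on the right of~\eqref{closure} is, up to a nonzero constant,
\[
\sum_k\pm[k]\,q^{Nk^2/2}\,\tr_k\Lambda \,.
\]
If all the traces vanish, so does this sum. Otherwise, for large $N$, the term with the
largest $k$ for which $\tr_k\Lambda\neq0$ has greater degree in $q$ than the others, and the
sum is nonzero.
\qed

\subsection{Proof of Theorem~\ref{thm.B}}
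\label{sub.B}

(a) We expand $B^{\mathrm{top}}$ as a sum over the occupation numbers of the edges. The
boundary edges are empty. The cup and the cap have total depth $0$, so the cup creates two
particles and the cap absorbs them. Every state is thus the superposition of two paths that
go up from the cup to the cap.

The cup and the cap have degrees $2$ and $-2$. The signs at the bottom of the 6-strand braid
are $({-}{+}{-}{+}{-}{+})$. In the four crossings of $\s_5^{-4}$ both strands have sign $+$,
and in all the other crossings the two signs are opposite. Hence the terms
$\varepsilon(w+w')$ add up to $-8$. By~\eqref{crossing}, the degree of a state is at most
$-8$ plus the weights of its two paths.

A path lies in the left or in the right half of the braid. In each half it must begin and
end at the innermost position. Table~\ref{tab.paths} lists all such paths by their
successive positions.

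\begin{table}[htpb!]
\begin{center}
\begin{tabular}{|c||c|l|l|} \hline
half & positions & weight & amplitude \\ \hline\hline
 & $4\,5\,6\,6\,6\,5\,4\,4$ & $1+1+2+2+1+1+1=9$ & $(1-q^{-2})(1-q^2)^2$\\
right & $4\,5\,6\,5\,6\,5\,4\,4$ & $1+1+1+1+1+1+1=7$ & $(1-q^{-2})\,q^2$\\
 & $4\,4\,4\,4\,4\,4\,4\,4$ & $1+1+1=3$ & $(1-q^{-2})^3$\\
 & $4\,4\,4\,4\,4\,4\,5\,4$ & $1-1-1=-1$ & $(1-q^{-2})\,q^{-2}$\\ \hline
 & $3\,3\,3\,3\,3\,3\,3\,3$ & $1+1+1=3$ & $(1-q^2)^3$\\
left & $3\,2\,3\,3\,3\,3\,3\,3$ & $1+1+1=3$ & $(1-q^2)\,q^2$\\
 & $3\,3\,2\,1\,1\,1\,2\,3$ & $1-1+1+1+1+1-1=3$ & $(1-q^2)(1-q^{-2})^2$\\
 & $3\,3\,2\,1\,2\,1\,2\,3$ & $1-1+1+1+1+1-1=3$ & $(1-q^2)\,q^{-2}$\\ \hline
\end{tabular}
\end{center}
\caption{The eight paths in $B$. The last column is used in part (b).}
\label{tab.paths}
\end{table}

Only the first path has weight $9$. So every state has degree less than $-8+18=10$, except
the one in which both particles follow that path. In this state every edge carries $0$ or
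$2$ particles. Each crossing then contributes its operator $J$, times a scalar of exactly the
degree~\eqref{crossing}. The cup and the cap restrict to nonzero $U_0$-invariant tensors.
This state therefore gives $J(B)$ times a scalar of degree $10$, as required.

(b) Let $n=2$, let $v_0$ be a highest weight vector of $L$, and put $v_1=F_1v_0$. The module
$L_5$ occurs once in $L^{\otimes4}$ and is generated by $v_0^{\otimes4}$. We must show that
$J(B)v_0^{\otimes4}=0$.

Rescale $J(\s)$ so that it fixes $v_0\otimes v_0$. In the basis $v_1\otimes v_0$,
$v_0\otimes v_1$ we then have the Burau matrices
\[
J(\s)=\begin{pmatrix}1-q^{-2}&q^{-1}\\ q^{-1}&0\end{pmatrix},\qquad
J(\s^{-1})=\begin{pmatrix}0&q\\ q&1-q^2\end{pmatrix} \,.
\]
In the same basis, the cup and the cap are both proportional to $(1,-q)$. The single vector
$v_1$ created by the cup follows one of the paths in Table~\ref{tab.paths}. At a crossing
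$\s^\varepsilon$ it acquires the factor $q^{-\varepsilon}$ if it stays on its strand, and
$1-q^{-2\varepsilon}$ if it jumps. The products of these factors are the amplitudes in the
table. With
\[
P=(1-q^2)^2+q^2+(1-q^{-2})^2+q^{-2} \,,
\]
the left amplitudes add up to $(1-q^2)P$ and the right ones to $(1-q^{-2})P$. The cup and the
cap multiply the latter by $q^2$. Hence the eigenvalue of $v_0^{\otimes4}$ is proportional to
\[
(1-q^2)P+q^2(1-q^{-2})P=0 \,.
\]
This completes the proof of Theorem~\ref{thm.B}.
\qed

\subsection{Proof of Theorem~\ref{thm.G}}
\label{sub.G}

Let $W$ and $W'$ be the Kac modules with tops $M$ and $M'$ at depths $-\gamma$ and $-\delta$,
both of charge zero. If $C$ is empty, we take for $W$ the trivial module instead. All
generators act on these modules and on their duals by constant matrices. The universal
property of induction gives module maps $W\to V^C$ and $W'\to V^D$ that are the identity on
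the tops. These maps slide along the cables, so we may color the cables by $W$ and $W'$.

The bottom of $W'^*$ is $M'^*$, at depth $\delta$. By~\eqref{G}, the operator
$G(C,D)^{\mathrm{top}}$ is obtained by bending the block
\be
\label{block}
M'^*\otimes M\otimes L\otimes L\longrightarrow M\otimes L\otimes L\otimes M'^*
\ee
of $\Phi$, in which $W'^*$ is at its bottom and the other three factors are at their tops.

\medskip\noindent $\bullet$ {\bf The crossings outside the hooks.}
The depth of an over-strand cannot increase at a crossing. In the last three crossings of
$\Phi$ the over-strand is $W'^*$, and it ends at its greatest depth. Hence only the term $j=0$
contributes there. In $\s_3^{-1}$ the over-strand arrives at its top, so again $j=0$. It
follows that each hook begins and ends with its single strand at the top of $V$.
By~\eqref{cartan}, these four crossings contribute their $U_0$-braidings and the factor
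$s^{-2\delta-2}$.

\medskip\noindent $\bullet$ {\bf The hooks.}
Put $Z=W'^*\otimes W$ and $d=\delta-\gamma$, and let $Z_d$ be the layer of $Z$ of depth $d$.
A hook is the double braiding of $Z$ with $V$, and we need its block from $Z_d\otimes L$ to
itself. The first braiding moves $j$ particles from $Z$ to $V$. It does so by a constant
matrix, followed by the Cartan factor $s^{-(d-j)}$. The second braiding moves them back by a
matrix of degree at most $j$, followed by $s^{-d}$. The total degree is at most $2j-2d$.

By~\eqref{Theta} and~\eqref{degef}, the term $j=2$ attains the degree $4-2d$. Up to a nonzero
constant, its leading coefficient is $\sff\se|_{Z_d}$ composed with the $U_0$-double braiding
of $Z_d$ and $L$. The degree of~\eqref{block} is therefore at most
\[
2(4-2d)-2\delta-2=6+4\gamma-6\delta \,.
\]
Let $\pi$ be the projection of $Z_d$ onto its summand $M'^*\otimes M$. Both $\sff\se$ and $\pi$
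are $U_0$-linear, so they slide through the $U_0$-braidings of $Z_d$. The coefficient of
$s^{6+4\gamma-6\delta}$ in~\eqref{block} is thus a nonzero constant times $J(\Phi)$, preceded
by the endomorphism $\pi(\sff\se)^2$ of $M'^*\otimes M$.

\medskip\noindent $\bullet$ {\bf The inserted operator.}
Since $E_2M=0$, Lemma~\ref{lem.ef}(b) shows that $\se$ acts on $M'^*\otimes M$ as
$q^{-\gamma}\se\otimes1$. Its image lies in the top of $Z$, which has depth $d-2$. There
$\se\sff=Q_{d-1}$ by Lemma~\ref{lem.ef}(c), and $\pi\sff=\sff\otimes1$ by
Lemma~\ref{lem.ef}(b). As $\se\otimes1$ is $U_0$-linear, we obtain
\[
\pi\,\sff\,(\se\sff)\,\se\doteq(\sff\otimes1)\,Q_{d-1}\,(\se\otimes1)
=(\sff\se\otimes1)\,Q_{d-1}\qquad\text{on }M'^*\otimes M \,.
\]
Finally, up to sign, $\sff\se$ acts on the bottom $M'^*$ of $W'^*$ as the transpose of
$(S\se)(S\sff)\doteq\se\sff$ on the top $M'$ of $W'$. By Lemma~\ref{lem.ef}(c), the latter is
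$Q_{1-\delta}=Q_{\delta-1}$. These are the two insertions that define $\Lambda(C,D)$.
\qed

\subsection{Proof of Theorem~\ref{thm.K}}
\label{sub.K}

By Theorems~\ref{thm.B} and~\ref{thm.G}, the three factors of $X$, from the bottom up, have
leading terms with exponents $10$, $-18$ and $10$. So for every $n$ the tangle $X$ has the
leading term $s^2\Lambda$, where
\be
\label{Lambda}
\Lambda=\Lambda(C,D)\,\big(\Lambda(\emptyset,C)\otimes\id\big)\,
\big(\id\otimes J(B)\otimes\id\big) \,.
\ee
Write $M=L^{\otimes4}$ and $M'=L^{\otimes2}$ for the tops of $V^C$ and $V^D$. The insertions in
$\Lambda(\emptyset,C)$ are $Q_3$ on $M$ and $Q_3$ on $M^*$. Those in $\Lambda(C,D)$ are $Q_1$
on $M'$ and $Q_3$ on $M'^*\otimes M$.

Every crossing of $Y_m$ involves strands of opposite signs, so
$Y_m^{\mathrm{top}}\doteq J(Y_m)$ by~\eqref{crossing}. We apply Theorem~\ref{thm.closure} with
$\ell=8$, $w=2$ and $r=2$. For large $N$ it gives $\deg_t\LG^{(n)}_{K_{m,N}}\leq28N$, with
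equality if and only if $\tr_k(J(Y_m)\Lambda)\neq0$ for some $k$.

\medskip\noindent
(a) We show that $\Lambda=0$. If $n=1$, then $M'=L_1$, which $Q_1$ annihilates.

Let $n=2$. Then $M$ is a sum of copies of $L_5$, $L_3$ and $L_1$. By Theorem~\ref{thm.B}(b),
the image of $J(B)$ contains no $L_5$. By naturality, $\Lambda(\emptyset,C)$ preserves the
isotypic type of the factor $M$, and its insertion $Q_3$ annihilates $L_3$. It remains to
consider $\Lambda(C,D)$ with $M$ replaced by $L_1$. We have $M'=L_1\oplus L_3$. The first
summand is annihilated by $Q_1$. For the second we have $L_3^*\otimes L_1\cong L_3$, which is
annihilated by $Q_3$. Hence $\Lambda=0$.

\medskip\noindent
(b) Let $n\geq3$ and $\mu=6(n-1)$. We first show that $\tr_{\mu+1}\Lambda\neq0$. This number is
the trace of $\Lambda$ on the space of weight $\mu$ minus its trace on the space of weight
$\mu+2$. The matrix $\Lambda$ is regular at $q^{1/2}=1$, so it suffices to prove that the
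difference is nonzero at that point.

At $q^{1/2}=1$, the operator $J(B)$ depends only on how $B$ joins its endpoints. It is a nonzero
multiple of the projection of the two middle factors onto their invariant vector
$\omega\in L\otimes L$. Let $v$ be a highest weight vector of $L$, and put
\[
\xi=v^{\otimes3}\otimes\omega\otimes v^{\otimes3}\in L^{\otimes8} \,.
\]
The rightmost factor of~\eqref{Lambda} annihilates the space of weight $\mu+2$. It maps the
space of weight $\mu$ onto the line through $\xi$, and it does not annihilate $\xi$.

The other two factors consist of the four insertions and a permutation of the tensor factors.
This permutation fixes positions $3,\dots,6$, and hence fixes $\xi$. The components
$v\otimes\omega\otimes v\in M$ and $v\otimes v\in M'$ of $\xi$ are highest weight vectors of
weight $p=2n-2\geq4$. At $q^{1/2}=1$ we have
\[
4Q_c=c^2-(2E_1F_1+2F_1E_1+H_1^2+1) \,.
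\]
Thus the two insertions of $\Lambda(\emptyset,C)$ each multiply $\xi$ by $(9-(p+1)^2)/4$, and
$Q_1$ multiplies it by $(1-(p+1)^2)/4$.

The last insertion acts on $M'^*\otimes M$. Straightening the cable $D$ turns it into an operator
on $M'\otimes M$, by changing the sign of the mixed terms
$4E_1\otimes F_1+4F_1\otimes E_1+2H_1\otimes H_1$ in the coproduct of the Casimir element. It
therefore multiplies $\xi$ by
\[
\tfrac14\big(9-(2(p+1)^2-1-2p^2)\big)=2-p \,.
\]
None of these four numbers is zero, and so $\tr_{\mu+1}\Lambda\neq0$.

We now return to generic $q$. The operator $J(\s)$ acts on the $n$ summands
$L_1,L_3,\dots,L_{2n-1}$ of $L\otimes L$ by the scalars $\pm q^{k^2/4}$, up to a common constant.
Their squares are distinct, so $J(\s)^{-1}$ is a polynomial in $J(\s)^2$ of degree less than $n$.
In other words, the identity is a linear combination of $J(\s),J(\s)^3,\dots,J(\s)^{2n-1}$.
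Applying this to the seven factors of~\eqref{Y}, we write $\Lambda$ as a linear combination of the
operators $J(Y_m)\Lambda$ with $m\in\{1,3,\dots,2n-1\}^7$. For at least one such $m$ we have
$\tr_{\mu+1}(J(Y_m)\Lambda)\neq0$. This completes the proof of Theorem~\ref{thm.K}, and of
Theorem~\ref{thm.main}.
\qed


\section{Summary}
\label{sec.summary}

Table~\ref{tab.summary} records how the construction depends on the color.

\begin{table}[htpb!]
\begin{center}
\begin{tabular}{|c||c|c|c|} \hline
 & $n=1$ & $n=2$ & $n\geq3$ \\ \hline\hline
Types in $L^{\otimes4}$ & $L_1$ & $L_1,L_3,L_5$ & $L_1,L_3,\dots,L_{4n-3}$ \\ \hline
Operator $\Lambda$ of~\eqref{Lambda} & zero & zero & nonzero \\ \hline
$\deg_t\LG^{(n)}_{K_{m,N}}$, $N$ large & $<28N$ & $<28N$ & $28N$ for suitable $m$ \\ \hline
Detects the genus & no & no & open \\ \hline
\end{tabular}
\end{center}
\caption{The knots $K_{m,N}$ and the colored Links--Gould polynomials.}
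\label{tab.summary}
\end{table}

In particular, for a suitable $m\in\{1,3,5\}^7$ and all large $N$, we have
\[
g(K_{m,N})\geq7N\qquad\text{and}\qquad \deg_tV_{2,K_{m,N}}<28N \,.
\]
These knots lie far outside the range of the tables in~\cite{GL}. We have not tried to minimize
their crossing numbers, and we do not know whether they are hyperbolic.

Theorems~\ref{thm.closure} and~\ref{thm.G} hold for all colors. The restriction to $n\leq2$ comes
from two places. The cancellation of Theorem~\ref{thm.B}(b) takes place in the Burau
representation, and the insertions $Q_1$ and $Q_3$ reach only the smallest $U_0$-modules. A
counterexample for $n\geq3$ along these lines would need tangles whose leading terms annihilate
the remaining types in Table~\ref{tab.summary}.

\end{document}
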